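\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
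\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Uniform factorization without dualization]{Uniform factorization of weakly compact operators without parametrized dualization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antunes, Beanland and Braga proved that an analytic set of weakly compact operators $A:X\to Y$ between separable Banach spaces factors through one reflexive space with a Schauder basis, under hypotheses involving unconditional or shrinking bases of $Y$ or $X^*$. We give a short proof which treats all their cases at once and uses neither Borel dualization nor a universality theorem. It needs only that $Y$ or $X^*$ has the bounded approximation property.

The same proof answers one of their questions: if each member of an analytic set of operators factors through some reflexive space with a basis, then one such space serves for all of them.
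\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

W.~Davis, T.~Figiel, W.B.~Johnson and A.~Pe{\l}czy\'nski \cite{DFJP} showed that an operator $A:X\to Y$ is weakly compact exactly when it \emph{factors through} a reflexive space $Z$, that is, when $A=CB$ for some bounded operators $B:X\to Z$ and $C:Z\to Y$. This note concerns two further demands on $Z$: it should have a Schauder basis, and it should serve a whole collection of operators.

For a single operator, the first demand can be met if $Y$ has a shrinking basis \cite{DFJP} or an unconditional basis \cite{FJT}, if $Y$ is the space $C(\Delta)$ of continuous functions on the Cantor set \cite{GMS}, and if $Y=L_1$ (W.B.~Johnson, see \cite[Lemma 4.1]{ABB}). Recently A.~Acuaviva and P.~Acuaviva \cite[Theorem 8.1]{AA} showed that it can be met for every separable $Y$ with the bounded approximation property.

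The second demand cannot always be met, because no separable reflexive space contains all the others \cite{Sz}. The useful restriction is that the collection be analytic. S.~Argyros and P.~Dodos \cite{AD} embedded any analytic set of reflexive spaces with bases complementably into a single such space. K.~Beanland and D.~Freeman \cite{BF} carried this over to operators, by means of a standard Borel space $\cL$ which codes the operators between separable Banach spaces. The following notion is from \cite{ABB}.

\begin{definition}
A set $\mathcal J\subset\cL$ is \emph{complementably strongly bounded} with respect to a class of Banach spaces if, whenever $\cA\subset\mathcal J$ is analytic, the class contains a space through which all members of $\cA$ factor.
\end{definition}

Write $\SB$ for the standard Borel space of separable Banach spaces, $\cW\subset\cL$ for the weakly compact operators, and $\cW_{\mathbb A,\mathbb B}$ for those with domain in $\mathbb A$ and codomain in $\mathbb B$. The classes $\SD$, $\mathrm{ub}$ and $\mathrm{sb}$ consist of the spaces with a separable dual, an unconditional basis and a shrinking basis, respectively. A star means that the condition is imposed on the dual. Beanland and Freeman dealt with $\cW_{\SB,\mathrm{sb}}$ and with operators into $C(\Delta)$. The main theorem of L.~Antunes, K.~Beanland and B.M.~Braga adds three classes.

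\begin{theorem}[Theorem 1.4 of \cite{ABB}]\label{ThmABB}
Each of $\cW_{\SB,\mathrm{ub}}$, $\cW_{\mathrm{ub}^*,\SD}$ and $\cW_{\mathrm{sb}^*,\SD}$ is complementably strongly bounded with respect to the reflexive spaces with a Schauder basis.
\end{theorem}

The proof in \cite{ABB} builds an interpolation space for each operator, relies on \cite{BF} for the measurability of this construction, and ends with the Argyros--Dodos theorem. The first class also needs Pe{\l}czy\'nski's universal unconditional basis and a weak compactness theorem for lattices. The other two need a Borel realization of the map $A\mapsto A^*$ \cite[Theorem 1.7]{ABB}, which builds on \cite{Br,Do}.

We use none of these results. Apart from textbook facts, we need only the interpolation lemma of \cite{DFJP}, and we apply it once. Special properties of the bases play no role, so the argument gives more.

\begin{theorem}\label{ThmMain}
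Let $\cA\subset\cW$ be analytic. Suppose that each $A:X\to Y$ in $\cA$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $Y$ has the bounded approximation property;
\item[(b)] $X^*$ has the bounded approximation property;
\item[(c)] $A$ factors through some reflexive space with a basis.
\end{enumerate}
Then all members of $\cA$ factor through one reflexive space with a basis.
\end{theorem}

A space with a basis has the bounded approximation property, so (a) and (b) give Theorem \ref{ThmABB}, as well as the two cases of \cite{BF} mentioned above. Case (c) answers \cite[Question 6.2]{ABB}. Two more known results follow in a few lines.

\begin{corollary}[Theorem 1.5 of \cite{ABB}]\label{CorL1}
All weakly compact operators from separable spaces into spaces isomorphic to $L_1$ factor through one reflexive space with a basis.
\end{corollary}

\begin{corollary}[\cite{DF}; \cite{Zi} for a single space]\label{CorDF}
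All members of an analytic set of separable reflexive spaces embed into one reflexive space with a basis.
\end{corollary}

Here is the plan. In Section \ref{SecTame} we write $A=\sum_n f_n\otimes y_n$ so that the adjoints and the second adjoints of the partial sums converge strongly. On its face this condition is not Borel, since it quantifies over $Y^*$ and $X^{**}$. After taking convex combinations, however, the partial sums are almost dominated by $A$, and convergence can then be tested on countably many vectors. This is what replaces parametrized dualization. Of such an expansion we keep only the two compact sets of coefficient sequences $(x^{**}(f_n))_n$ and $(y^*(y_n))_n$. In Section \ref{SecPairs} we merge an analytic family of such pairs into one pair and interpolate. Section \ref{SecProof} assembles the proof.

Several ingredients are borrowed. The splitting of finite rank operators into small rank one pieces is Pe{\l}czy\'nski's \cite{Pe}; see \cite{Re} for an operator version. Placing an analytic family along the branches of a tree and then interpolating is the method of \cite{AD}. Our version is closest to that of O.~Kurka \cite[Sections 3 and 4]{Ku}, whose tree norm goes back to B.~Bossard. In particular, Claim \ref{ClaimClosure} parallels \cite[Lemma 3.6]{Ku}. For a single operator, case (a) is the theorem of \cite{AA}, and its statement suggested that special bases should be unnecessary. We do not use that theorem. We have not compared its proof with Section \ref{SecTame}, and we claim no priority for the arguments that concern a single operator.

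\section{Preliminaries}

Spaces are real and $B_X$ is the closed unit ball of $X$. Strong convergence of operators means pointwise convergence in norm. The textbook facts below can be found in \cite{DS,Ke}.

\subsection{Weak compactness and interpolation}
If $A:X\to Y$ is weakly compact, then $A^{**}$ takes its values in $Y$, and both $A^*$ and $A^{**}$ are weak$^*$-to-weak continuous (Gantmacher). The closed absolutely convex hull of a weakly compact set is weakly compact (Krein). If $\Omega$ is compact, a bounded pointwise null sequence in $C(\Omega)$ is weakly null, by dominated convergence. Each of its tails therefore has convex combinations of arbitrarily small norm (Mazur).

\begin{lemma}[Lemma 1 of \cite{DFJP}]\label{LemDFJP}
Let $W$ be a weakly compact, convex, symmetric subset of a Banach space $E$, and let $|\cdot|_k$ be the gauge of $2^kW+2^{-k}B_E$. Put $\|z\|_Z=(\sum_{k\ge1}|z|_k^2)^{1/2}$ and $Z=\{z\in E:\|z\|_Z<\infty\}$. Then $Z$ is a reflexive Banach space, $W\subset B_Z$, and the inclusion $Z\to E$ is bounded.
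\end{lemma}

\subsection{Coding spaces and operators}
The space $\SB$ consists of the closed subspaces of $C(\Delta)$, with the Effros Borel structure. The relation $y\in Y$ is Borel, and there are Borel maps $d_m:\SB\to C(\Delta)$ such that $(d_m(X))_m$ is a dense sequence in $X$. An operator $A:X\to Y$ is coded by the triple $(X,Y,(Ad_m(X))_m)$, and $\cL$ is the Borel set of all such triples in $\SB\times\SB\times C(\Delta)^\N$.

We put $x_m=d_m(X)/\max\{1,\|d_m(X)\|\}$. Then $(x_m)_m$ is dense in $B_X$, and $x_m$ and $Ax_m$ are Borel functions of $A\in\cL$. We give $B_{C(\Delta)^*}$ its compact metrizable weak$^*$ topology, and fix in it a dense sequence $(\mu_m)_m$ which is closed under rational convex combinations.

\subsection{Compact sets of sequences}
Let $H=[-1,1]^\N$ with the product topology, and let $\cK(H)$ be the compact metrizable space of its nonempty compact subsets. If $g_1,g_2,\dots$ are Borel maps into $H$, then $s\mapsto\overline{\{g_m(s):m\in\N\}}$ is a Borel map into $\cK(H)$. Borel images of analytic sets are analytic, and every nonempty analytic subset of a Polish space is a continuous image of $\N^\N$.

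\section{Expansions whose convergence is a Borel condition}\label{SecTame}

Fix a weakly compact $A:X\to Y$ with $X,Y\in\SB$. The two \emph{sides} of a weakly compact operator $S:X\to Y$ are
\[S^*:Y^*\to X^*\qquad\text{and}\qquad S^{**}:X^{**}\to Y.\]
We treat them together. Let $(F,G)$ be $(Y,X^*)$ or $(X^*,Y)$. One side is then a weak$^*$-to-weak continuous operator $T:F^*\to G$. The other is the operator $T':G^*\to F$ given by $\xi(T'\eta)=\eta(T\xi)$.

The \emph{test vectors} of $X^{**}$ are the $x_m$, and those of $Y^*$ are the restrictions $\mu_m|_Y$. In both cases they are weak$^*$ dense in the unit ball and their norm closure is convex. Since closed convex sets are weakly closed, we have the following.
\begin{equation}\label{EqDense}
\parbox{0.82\textwidth}{If $L$ is a weak$^*$-to-weak continuous operator on $F^*$, the images of the test vectors are norm dense in $L(B_{F^*})$.}
\end{equation}

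In the next definition and two lemmas, $T:F^*\to G$ is a side of $A$, and $T_n:F^*\to G$ are the corresponding sides of finite rank operators from $X$ to $Y$.

\begin{definition}
For $R:F^*\to G$, let
\[\eps(R)=\sup_{\xi\in B_{F^*}}\big(\|R\xi\|-\|T\xi\|\big).\]
We say that $T_n\to T$ \emph{tamely} if $T_n\to T$ strongly and $\eps(T_n)\to0$.
\end{definition}

The function $\eps$ is nonnegative, convex and $1$-Lipschitz. So tame convergence is preserved by passing to convex combinations of later and later terms, and by adding a norm null sequence. It can also be checked on a countable set.

\begin{lemma}\label{LemTest}
The supremum defining $\eps(T_n)$ may be taken over the test vectors. If $\eps(T_n)\to0$ and $T_nd\to Td$ for every test vector $d$, then $T_n\to T$ tamely.
\end{lemma}

\begin{proof}
For the first assertion, apply \eqref{EqDense} to $\xi\mapsto(T_n\xi,T\xi)\in G\oplus G$. For the second, let $\xi\in B_{F^*}$ and let $d$ be a test vector. Since $\|T_n(\xi-d)\|\le\|T(\xi-d)\|+2\eps(T_n)$, we get
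\[\limsup_n\|T_n\xi-T\xi\|\le2\|T\xi-Td\|.\]
By \eqref{EqDense}, the right-hand side can be made arbitrarily small.
\end{proof}

Strong convergence on one side produces tame convergence on the other.

\begin{lemma}\label{LemMazur}
If $T_n\to T$ strongly, there are $R_k\in\conv\{T_n:n\ge k\}$ such that $R_k'\to T'$ tamely.
\end{lemma}

\begin{proof}
Let $K=T(B_{F^*})$ and let $(\eta_j)_j$ be the test vectors of $G^*$. Fix $k$. The functions
\[\varphi_n(\xi)=\dist(T_n\xi,K)+\max_{j\le k}|\eta_j(T_n\xi-T\xi)|\]
are weak$^*$ continuous on $B_{F^*}$, because $T_n$ has finite rank and both $T_n$ and $T$ are weak$^*$-to-weak continuous. They are uniformly bounded and tend to $0$ pointwise. So some convex combination $\sum_{n\ge k}\lambda_n\varphi_n$ is at most $1/k$ everywhere. Put $R_k=\sum_{n\ge k}\lambda_nT_n$.

As $K$ is convex, $\dist(R_k\xi,K)\le1/k$ for all $\xi\in B_{F^*}$. Hence, for $\eta\in B_{G^*}$,
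\[\|R_k'\eta\|=\sup_{\xi\in B_{F^*}}\eta(R_k\xi)\le\sup_K\eta+\frac1k=\|T'\eta\|+\frac1k.\]
The second term of $\varphi_n$ gives $\|R_k'\eta_j-T'\eta_j\|\le1/k$ for $j\le k$. Now apply Lemma \ref{LemTest} to the side $T'$.
\end{proof}

A \emph{tame expansion} of $A$ is a sequence $(f_n,y_n)_n$ in $B_{X^*}\times B_Y$ whose partial sums $S_n=\sum_{i\le n}f_i\otimes y_i$ converge to $A$ tamely on both sides. Here $(f\otimes y)x=f(x)y$.

\begin{proposition}\label{PropExpansion}
If a sequence of finite rank operators converges to $A$ strongly on one side, then $A$ has a tame expansion.
\end{proposition}

\begin{proof}
Apply Lemma \ref{LemMazur} to that side, and then again to the other side of the resulting sequence. The second step preserves the tameness gained in the first. We obtain finite rank operators $A_k:X\to Y$ which converge to $A$ tamely on both sides.

Let $A_0=0$. For each $k\ge1$, write $A_k-A_{k-1}=\sum_{i=1}^pg_i\otimes z_i$ with $p\ge1$, and choose an integer $q\ge1$ so large that
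\[\|g_i\|,\|z_i\|\le\sqrt q\qquad\text{and}\qquad\frac1q\sum_{i=1}^p\|g_i\|\|z_i\|\le\frac1k.\]
The $k$-th block of the expansion is the list $(g_i/\sqrt q,z_i/\sqrt q)_{i=1}^p$, repeated $q$ times. A partial sum ending in this block lies within $1/k$ of a convex combination of $A_{k-1}$ and $A_k$. So the partial sums also converge tamely on both sides.
\end{proof}

\section{Amalgamating pairs of compact sets}\label{SecPairs}

For $a\in\R^\N$, let $P_ma=(a_1,\dots,a_m,0,0,\dots)$, with $P_0a=0$ and $P_\infty a=a$. For nonempty $V\subset H$, put
\[\|a\|_V=\sup\Big\{\Big|\sum_{j\le l}a_jv_j\Big|:v\in V,\ l\in\N\Big\}.\]
This does not change if $V$ is replaced by its closure, and $\|P_ma\|_V\le\|a\|_V$.

\begin{definition}
We call $(U,V)\in\cK(H)^2$ a \emph{reflexive pair}, with constant $c<\infty$, if for all $u\in U$ and $v\in V$,
\[\|u\|_V\le c,\qquad\lim_m\|u-P_mu\|_V=0,\qquad\lim_m\|v-P_mv\|_U=0.\]
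\end{definition}

The definition is symmetric in $U$ and $V$. The next lemma explains the name.

\begin{lemma}\label{LemInterpolate}
For every reflexive pair $(U,V)$ there is a reflexive space $Z$ of real sequences, with the unit vectors as a basis, such that $U\subset B_Z$ and $\sup_{z\in B_Z}\|z\|_V<\infty$.
\end{lemma}

\begin{proof}
Add the summable sequence $w=(2^{-j})_j$ to both sets, and then close both under all the $P_m$. The new sets are compact, since $(m,a)\mapsto P_ma$ is continuous on $\{0,1,\dots,\infty\}\times H$, and they still form a reflexive pair. We keep the names $U$ and $V$.

Since $w\in V$, $\|\cdot\|_V$ is a norm on $c_{00}$. Its completion $E$ is a sequence space in which the unit vectors $e_j$ form a monotone basis, and $U$ is a bounded subset of $E$. As $V$ is closed under the $P_m$, the pairing $\langle a,v\rangle=\sum_ja_jv_j$ embeds $E$ isometrically into $C(V)$.

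Suppose that $u^k\to u$ coordinatewise in $U$. For $v\in V$,
\[|\langle u^k-u,v\rangle|\le|\langle u^k-u,P_mv\rangle|+2\|v-P_mv\|_U.\]
Letting $k\to\infty$ and then $m\to\infty$, we see that $u^k\to u$ pointwise on $V$, hence weakly in $E$. As $U$ is compact and metrizable in $H$, it is weakly compact in $E$.

Apply Lemma \ref{LemDFJP} to the closed absolutely convex hull $W$ of $U$. It remains to see that $(e_j)_j$ is a basis of $Z$. First, $e_j=2^j(P_jw-P_{j-1}w)\in Z$. Next, $P_m$ maps each of $W$ and $B_E$ into itself, so $|z-P_mz|_k\le2|z|_k$. Each $|\cdot|_k$ is an equivalent norm on $E$, so $|z-P_mz|_k\to0$ as $m\to\infty$. Dominated convergence gives $\|z-P_mz\|_Z\to0$ for every $z\in Z$.
\end{proof}

If $\pi:\N\to\N$ is strictly increasing and $a\in\R^\N$, let $\pi a$ be the sequence with $a_n$ in position $\pi(n)$ and zeros elsewhere.

\begin{proposition}\label{PropAmalgam}
Let $\cP\subset\cK(H)^2$ be a nonempty analytic set of reflexive pairs with constant $1$. There is a reflexive pair $(\bU,\bV)$ such that every $(U,V)\in\cP$ satisfies $\pi U\subset\bU$ and $\pi V\subset\bV$ for some strictly increasing $\pi$.
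\end{proposition}

\begin{proof}
Let $s\mapsto(U_s,V_s)$ map $\N^\N$ continuously onto $\cP$. Identify the tree $\N^{<\N}$ of finite sequences with $\N$, through an enumeration in which each node comes after its proper initial segments. Call a node \emph{$n$-fine} if, for any $s,t\in\N^\N$ extending it, the Hausdorff distances in $\ell_1^n$ from $P_nU_s$ to $P_nU_t$ and from $P_nV_s$ to $P_nV_t$ are at most $2^{-n}$. By continuity, all sufficiently long initial segments of a given $s$ are $n$-fine.

Let $\pi_s(n)$ be the shortest $n$-fine initial segment of $s$ which is longer than $\pi_s(i)$ for all $i<n$. Then $\pi_s$ is strictly increasing, and
\begin{equation}\label{EqAgree}
\text{if $t$ extends $\pi_s(n)$, then $\pi_t(i)=\pi_s(i)$ for all $i\le n$.}
\end{equation}
Define, with closures taken in $H$,
\[\bU=\overline{\bigcup_s\pi_sU_s},\qquad\bV=\overline{\bigcup_s\pi_sV_s}.\]
We must show that this pair is reflexive.

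\begin{claim}\label{ClaimTail}
If $u\in U_s$ and $m\ge0$, then $\|\pi_s(u-P_mu)\|_{\bV}\le\|u-P_mu\|_{V_s}+2^{-m}$.
\end{claim}

\begin{proof}
Let $t\in\N^\N$ and $v\in V_t$. By \eqref{EqAgree}, any nonzero partial sum of the pairing of $\pi_s(u-P_mu)$ with $\pi_tv$ equals $\sum_{m<n\le l}u_nv_n$ for some $l>m$ with $\pi_s(l)=\pi_t(l)$. This node is $l$-fine, so some $v'\in V_s$ satisfies $\sum_{n\le l}|v_n-v'_n|\le2^{-l}$. Since $|u_n|\le1$, replacing $v$ by $v'$ changes the sum by at most $2^{-m}$.
\end{proof}

\begin{claim}\label{ClaimClosure}
Every $a\in\bU$ with infinite support lies in some $\pi_sU_s$.
\end{claim}

\begin{proof}
Write $a=\lim_k\pi_{s_k}u^k$ with $u^k\in U_{s_k}$. Each node in the support of $a$ is an initial segment of $s_k$ for all large $k$. The support is therefore an infinite chain. It determines some $s\in\N^\N$, and $s_k\to s$. Thus $U_{s_k}\to U_s$, and along a subsequence $u^k\to u\in U_s$. By \eqref{EqAgree}, for each $n$ the maps $\pi_{s_k}$ and $\pi_s$ eventually agree on $\{1,\dots,n\}$. Hence $a=\pi_su$.
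\end{proof}

Claim \ref{ClaimTail} with $m=0$ gives $\|a\|_{\bV}\le2$ for $a$ in a dense subset of $\bU$. This extends to all of $\bU$, because each partial sum is continuous in $a$. Next we check that $\|a-P_ja\|_{\bV}\to0$ for $a\in\bU$. This is trivial if $a$ has finite support. Otherwise $a=\pi_su$ with $u\in U_s$, by Claim \ref{ClaimClosure}. Then $a-P_ja=\pi_s(u-P_mu)$, where $m\to\infty$ as $j\to\infty$, and Claim \ref{ClaimTail} applies. The remaining condition follows by exchanging the roles of $U$ and $V$.
\end{proof}

\section{Factoring an analytic set of operators}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
We may assume that $\cA\ne\emptyset$.

\smallskip
\emph{Step 1: every $A\in\cA$ has a tame expansion.} We check the hypothesis of Proposition \ref{PropExpansion}. In case (a), take finite rank operators $I_n$ on $Y$ converging strongly to the identity. Then $(I_nA)^{**}=I_nA^{**}\to A^{**}$ strongly. In case (b), the range of $A^*$ is separable by \eqref{EqDense}. So there are finite rank operators $I_n$ on $X^*$ with $I_nA^*\to A^*$ strongly. Each $I_nA^*$ is weak$^*$-to-weak continuous, hence is the adjoint of a finite rank operator from $X$ to $Y$. In case (c), let $A=CB$ be the given factorization and let $I_n$ be the basis projections. Then $(CI_nB)^{**}=CI_nB^{**}\to A^{**}$ strongly.

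\smallskip
\emph{Step 2: the expansions form an analytic set.} By the Hahn--Banach theorem, each $f_n\in B_{X^*}$ is the restriction of some $\nu_n\in B_{C(\Delta)^*}$. Let $\Sigma$ be the Polish space $(B_{C(\Delta)^*}\times B_{C(\Delta)})^\N$, and let
\[\cE=\big\{(A,(\nu_n,y_n)_n)\in\cA\times\Sigma:(\nu_n|_X,y_n)_n\text{ is a tame expansion of }A\big\}.\]
Write $f_n=\nu_n|_X$ and $S_n=\sum_{i\le n}f_i\otimes y_i$. If $R$ is one of $A$, $S_n$ and $S_n-A$, then the numbers
\[\|Rx_m\|\qquad\text{and}\qquad\|R^*\mu_m\|=\sup_i|\mu_m(Rx_i)|\]
are Borel functions on $\cL\times\Sigma$. For weakly compact $A$, Lemma \ref{LemTest} expresses tameness on both sides by countable suprema and limits involving only these numbers. The conditions $y_n\in Y$ are Borel as well. So $\cE$ is the intersection of $\cA\times\Sigma$ with a Borel set, and is analytic.

\smallskip
\emph{Step 3: each expansion gives a reflexive pair.} For a point of $\cE$, the number $M=1+\sup_n\|S_n\|$ is finite by the uniform boundedness principle. Define compact subsets of $H$ by
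\[U=\{(x^{**}(f_n)/M)_n:x^{**}\in B_{X^{**}}\},\qquad V=\{(y^*(y_n))_n:y^*\in B_{Y^*}\}.\]
If $u\in U$ comes from $x^{**}$ and $v\in V$ comes from $y^*$, then for $m\ge0$,
\begin{align*}
\|u-P_mu\|_V&=M^{-1}\sup_{l>m}\|(S_l-S_m)^{**}x^{**}\|,\\
\|v-P_mv\|_U&=M^{-1}\sup_{l>m}\|(S_l-S_m)^{*}y^{*}\|,
\end{align*}
where $S_0=0$. So $(U,V)$ is a reflexive pair with constant $1$. It is a Borel function of the point of $\cE$, because $M$ is one and the test vectors give dense sequences in $U$ and $V$. The set $\cP$ of all these pairs is therefore analytic.

\smallskip
\emph{Step 4: the factorization.} Apply Proposition \ref{PropAmalgam} to $\cP$, and Lemma \ref{LemInterpolate} to the resulting pair $(\bU,\bV)$. We obtain a reflexive sequence space $Z$ with the unit vectors as a basis, and a constant $c$, such that $\bU\subset B_Z$ and $\|z\|_{\bV}\le c\|z\|_Z$.

Given $A\in\cA$, choose a tame expansion, with its pair $(U,V)$, and choose $\pi$ with $\pi U\subset\bU$ and $\pi V\subset\bV$. Put
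\[Bx=\pi\big((f_n(x))_n\big)\quad(x\in X),\qquad Cz=\sum_nz_{\pi(n)}y_n\quad(z\in c_{00}).\]
Since $\pi U\subset B_Z$, the operator $B$ maps $X$ into $Z$, and $\|B\|\le M$. Since $\pi V\subset\bV$,
\[\|Cz\|=\sup_{v\in V}\Big|\sum_jz_j(\pi v)_j\Big|\le\|z\|_{\bV}\le c\|z\|_Z.\]
So $C$ extends to a bounded operator from $Z$ to $Y$. Finally,
\[CBx=\lim_nCP_{\pi(n)}Bx=\lim_nS_nx=Ax.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmABB}]
Members of $\cW_{\SB,\mathrm{ub}}$ satisfy (a) of Theorem \ref{ThmMain}. Members of $\cW_{\mathrm{ub}^*,\SD}$ and of $\cW_{\mathrm{sb}^*,\SD}$ satisfy (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorL1}]
After composing with isomorphisms, we may take the codomain to be one fixed copy of $L_1$ in $\SB$. By the Dunford--Pettis theorem, $A:X\to L_1$ is weakly compact if and only if $A(B_X)$ is uniformly integrable, that is,
\[\lim_k\sup_m\big\|(|Ax_m|-k)^+\big\|_{L_1}=0.\]
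This is a Borel condition on $A$, so Theorem \ref{ThmMain}(a) applies to the set of all these operators.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorDF}]
The inclusions $X\to C(\Delta)$, for $X$ in the given set, form an analytic subset of $\cW$. As $C(\Delta)$ has a basis, Theorem \ref{ThmMain}(a) writes each of them as $CB$ through the same $Z$. Since $CB$ is an isometry, $B$ is an isomorphic embedding.
\end{proof}

\section{Concluding remarks and a question}

Conditions (a)--(c) were used only in Step 1. With one more published result, they can be weakened.

\begin{remark}
In (a) and (b), the approximation property suffices. \AA.~Lima, O.~Nygaard and E.~Oja \cite{LNO} proved that a weakly compact operator $T$ into a space with this property is in the strong closure of the finite rank operators of norm at most $\|T\|$. If the domain is separable, $T$ is then the strong limit of a sequence of them. Write $A=A_2A_1$ through a separable reflexive space \cite{DFJP}. If $Y$ has the approximation property, take finite rank $R_n\to A_2$ strongly; then $(R_nA_1)^{**}\to A^{**}$ strongly. If $X^*$ has it, take finite rank $R_n\to A_1^*$ strongly; then the $R_nA_2^*$ are adjoints of finite rank operators and converge strongly to $A^*$. In both cases Proposition \ref{PropExpansion} applies.
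\end{remark}

\begin{remark}
The Borel dualization theorem of \cite{ABB} is bypassed here, not reproved. Nor have we addressed the measurable choices of subspaces in Section 5 of that paper.
\end{remark}

We made no attempt to control the norms of the factors. The isometric results of \cite{Ku,LNO} suggest the following.

\begin{question}
In Theorem \ref{ThmMain}, can $Z$ be chosen so that every $A\in\cA$ has a factorization $A=CB$ through $Z$ with $\|B\|\|C\|=\|A\|$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AA} A.~Acuaviva and P.~Acuaviva, \emph{Mathematical discovery in the wild: AI-guided proofs in Banach space theory}, arXiv:2607.17388 (2026).

\bibitem{ABB} L.~Antunes, K.~Beanland and B.M.~Braga, \emph{Uniformly factoring weakly compact operators and parametrized dualization}, arXiv:1909.07475. Numbering refers to the version of September 2019.

\bibitem{AD} S.A.~Argyros and P.~Dodos, \emph{Genericity and amalgamation of classes of Banach spaces}, Adv. Math. \textbf{209} (2007), 666--748.

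\bibitem{BF} K.~Beanland and D.~Freeman, \emph{Uniformly factoring weakly compact operators}, J. Funct. Anal. \textbf{266} (2014), 2921--2943.

\bibitem{Br} B.M.~Braga, \emph{Duality on Banach spaces and a Borel parametrized version of Zippin's theorem}, Ann. Inst. Fourier \textbf{65} (2015), 2413--2435.

\bibitem{DFJP} W.J.~Davis, T.~Figiel, W.B.~Johnson and A.~Pe{\l}czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem{Do} P.~Dodos, \emph{Definability under duality}, Houston J. Math. \textbf{36} (2010), 781--792.

\bibitem{DF} P.~Dodos and V.~Ferenczi, \emph{Some strongly bounded classes of Banach spaces}, Fund. Math. \textbf{193} (2007), 171--179.

\bibitem{DS} N.~Dunford and J.T.~Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.

\bibitem{FJT} T.~Figiel, W.B.~Johnson and L.~Tzafriri, \emph{On Banach lattices and spaces having local unconditional structure, with applications to Lorentz function spaces}, J. Approx. Theory \textbf{13} (1975), 395--412.

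\bibitem{GMS} N.~Ghoussoub, B.~Maurey and W.~Schachermayer, \emph{Slicings, selections and their applications}, Canad. J. Math. \textbf{44} (1992), 483--504.

\bibitem{Ke} A.S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Ku} O.~Kurka, \emph{Amalgamations of classes of Banach spaces with a monotone basis}, Studia Math. \textbf{234} (2016), 121--148.

\bibitem{LNO} \AA.~Lima, O.~Nygaard and E.~Oja, \emph{Isometric factorization of weakly compact operators and the approximation property}, Israel J. Math. \textbf{119} (2000), 325--348.

\bibitem{Pe} A.~Pe{\l}czy\'nski, \emph{Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis}, Studia Math. \textbf{40} (1971), 239--243.

\bibitem{Re} O.~Reinov, \emph{On operators with bounded approximation property}, arXiv:1312.2116 (2013).

\bibitem{Sz} W.~Szlenk, \emph{The non-existence of a separable reflexive Banach space universal for all separable reflexive Banach spaces}, Studia Math. \textbf{30} (1968), 53--61.

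\bibitem{Zi} M.~Zippin, \emph{Banach spaces with separable duals}, Trans. Amer. Math. Soc. \textbf{310} (1988), 371--379.

\end{thebibliography}

\end{document}
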